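# Exact finite-sample minimax prediction and denoising in low-rank Gaussian models

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $n\times m$ matrix of rank at most $r$ is observed in Gaussian noise. We evaluate the minimax risk of estimating the matrix under squared error, and of estimating the density of a future observation under Kullback–Leibler loss. The formulas hold at finite dimensions and have no remainder term: both risks equal those of a linear subspace with the same dimension as the parameter set. For complex matrices this is true for every size and rank. For real matrices with $m\le n$, it is true once the codimension $(n-r)(m-r)$ exceeds a constant multiple of $m\log m$, and it is false in codimension one. The minimax rules are explicit. In these ranges the results determine the global minimax risk of matrix denoising, left open by Donoho and Gavish (2014).

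## 1. Introduction

Low-rank mean matrices underlie principal components, reduced-rank regression and array signal processing. Minimax theory for them has so far given rates of convergence, or limits as the dimensions grow.

This paper computes the minimax risks themselves. To pass from denoising to prediction, we use the strategy that Mukherjee and Johnstone (2015) developed for sparse vectors, in which a prediction problem is solved by controlling quadratic risk over a whole interval of noise levels.

### 1.1. Main results

Let $\mathbb F$ be $\mathbb R$ or $\mathbb C$, and put $\beta=1$ or $2$ accordingly. Fix $1\le r<m\le n$. We regard $\mathbb F^{n\times m}$ as a real Euclidean space with the Frobenius norm $|\cdot|$, and write $\|\cdot\|$ for the operator norm. The law $N(\theta,v)$ adds independent $N(0,v)$ noise to each real coordinate of $\theta$. The parameter set and its dimension are
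$$
\Theta_r=\{\theta\in\mathbb F^{n\times m}:\operatorname{rank}\theta\le r\},\qquad d=\beta r(m+n-r).
$$

In the *prediction* problem, the past $X\sim N(\theta,v_x)$ and the future $Y\sim N(\theta,v_y)$ are independent, and we report a density $\hat p(y|x)$. In the *denoising* problem, we see $W\sim N(\theta,v)$ and report a matrix $\hat\theta(W)$. All variances are known. The risks are
$$
\rho(\theta,\hat p)=E_\theta\log\frac{p(Y|\theta,v_y)}{\hat p(Y|X)},\qquad q(\theta,\hat\theta;v)=E_\theta|\hat\theta(W)-\theta|^2 .
$$
Let $R_N$ and $R_Q(v)$ be their minimax values over $\Theta_r$, among all measurable rules. Let $B(\pi)$ and $B_Q(\pi,v)$ be the Bayes risks of a prior $\pi$.

Our standing condition, with $C_0$ a sufficiently large absolute constant, is
$$
\mathbb F=\mathbb C,\qquad\text{or}\qquad \mathbb F=\mathbb R\ \text{ and }\ (n-r)(m-r)\ge C_0\,m\log m. \tag{1}
$$

**Theorem 1A.** *Under (1), for all positive $v,v_x,v_y$,*
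$$
R_N=\frac d2\log\Big(1+\frac{v_x}{v_y}\Big),\qquad R_Q(v)=dv .
$$

No assumption is made on the singular values of $\theta$. For any fixed $\epsilon>0$, condition (1) covers all but finitely many real triples $(n,m,r)$ with $r\le(1-\epsilon)m$.

A plug-in density $N(\hat\theta(X),v_y)$ has predictive risk $q(\theta,\hat\theta;v_x)/(2v_y)$. The best plug-in rule therefore has maximum risk exactly $dv_x/(2v_y)$. Its ratio to $R_N$ is unbounded as $v_y/v_x\to0$.

The least favorable priors move off to infinity. Let $H_{11},H_{12},H_{21}$ be matrices of sizes $r\times r$, $r\times(m-r)$ and $(n-r)\times r$, whose real coordinates are independent and uniform on $[-j,j]$. For large $j$, let $\pi_j$ be the law of
$$
\begin{pmatrix} j^5I+H_{11}&H_{12}\\ H_{21}&H_{21}(j^5I+H_{11})^{-1}H_{12}\end{pmatrix}\in\Theta_r. \tag{2}
$$

**Theorem 1B.** *In all dimensions, as $j\to\infty$,*
$$
B(\pi_j)\to\frac d2\log\Big(1+\frac{v_x}{v_y}\Big),\qquad B_Q(\pi_j,v)\to dv\quad\text{for every }v>0.
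$$

To describe the optimal rules, let $dP$ be the uniform distribution on the rank-$r$ orthogonal projections of $\mathbb F^m$. Define
$$
\hat\theta_v(w)=\frac{\int wP\,\exp\{-|w-wP|^2/(4v)\}\,dP}{\int\exp\{-|w-wP|^2/(4v)\}\,dP}. \tag{3}
$$
Put $t_0=1/v_x$ and $t_1=1/v_x+1/v_y$. Given $X=x$, run the diffusion
$$
d\hat V_t=\hat\theta_{1/t}(\hat V_t/t)\,dt+d\mathsf B_t,\qquad \hat V_{t_0}=t_0x, \tag{4}
$$
where $\mathsf B$ is standard Brownian motion. Let $\hat p_*(\cdot|x)$ be the density of $v_y(\hat V_{t_1}-\hat V_{t_0})$.

**Theorem 1C.** *Under (1), $\hat p_*$ and $\hat\theta_v$ are exactly minimax over $\Theta_r$.*

### 1.2. Background and previous work

*Predictive densities.* Liang and Barron (2004) found the exact minimax predictive risk in linear models. George, Liang and Xu (2006) and Brown, George and Xu (2008) connected predictive risk with quadratic risk. Mukherjee and Johnstone (2015) used this connection to obtain the sharp asymptotic risk over sparse vectors. Zhai and Ročková (2026) is a recent continuation of that line. Matsuda and Komaki (2015) built predictive densities that favor low rank and are minimax over the unrestricted matrix space.

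*Matrix denoising.* The order of magnitude of $R_Q(v)$ is well known; see Candès and Plan (2011) and Koltchinskii, Lounici and Tsybakov (2011). For real matrices, Donoho and Gavish (2014) proved $R_Q(v)\ge(d-r)v$ and computed the minimax risk of singular value soft thresholding. For large square matrices of small relative rank, these two bounds differ by a factor of three. They posed the problem of closing the gap and conjectured that thresholding is responsible for all of it. Theorem 1A implies that conjecture, and it gives the global minimax risk before any limit is taken.

Asymptotically optimal shrinkers are known at fixed rank (Shabalin and Nobel, 2013; Gavish and Donoho, 2017). Limiting Bayes risks are known at proportional rank for rotationally invariant priors (Troiani et al., 2022; Xu et al., 2025). Romanov and Gavish (2018) found numerically that a rescaled fixed-rank shrinker comes close to the lower bound. Limit theorems of this kind leave an error of $o(d)$ and do not determine its sign. We know of no earlier exact evaluation of $R_Q$ or $R_N$ with $1\le r<m$.

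*Sources of the method.* From Mukherjee and Johnstone (2015) we take the step of bounding predictive risk by integrating quadratic risk over the noise levels between $1/t_1$ and $v_x$. The averaging in (3) resembles their principle of diversifying a rule over many candidate means.

The constant $4$ in (3), and the cancellation it produces in Stein's unbiased risk estimate, are due to Leung and Barron (2006). Dalalyan (2020) applied exponential weights to low-rank matrices, with logarithmic factors in the bounds. The Girsanov bound for (4) is standard in the study of diffusion models (Song et al., 2021). The new steps are Lemmas 7, 8 and 9, which bound the average residual under the weights in (3) with no loss.

### 1.3. Further results

*Arbitrary means and dimensions.* Put
$$
\ell_m=1+4\log(2m+3),\qquad h_m=\sqrt{m\ell_m}+\ell_m=O\big(\sqrt{m\log m}\big).
$$
Let $d'=d$ in the complex case and $d'=d+4h_m\min(r,m-r)$ in the real case. Thus $d'/d\le1+4h_m/n$.

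**Theorem 2.** *In all dimensions and for every $\theta\in\mathbb F^{n\times m}$,*
$$
q(\theta,\hat\theta_v;v)\le\operatorname{dist}^2(\theta,\Theta_r)+d'v,
$$
$$
\rho(\theta,\hat p_*)\le\frac{\operatorname{dist}^2(\theta,\Theta_r)}{2v_y}+\frac{d'}2\log\Big(1+\frac{v_x}{v_y}\Big).
$$

For complex matrices, the first bound is the bias–variance formula that least squares would satisfy if $\Theta_r$ were a linear subspace.

*The real case needs a condition.* The equalities of Theorem 1A can fail in arbitrarily large dimensions.

**Proposition 3.** *If $\mathbb F=\mathbb R$ and $n=m=r+1$, then $R_Q(v)>dv$ and $R_N>\frac d2\log(1+v_x/v_y)$.*

*Reduced-rank regression.* Suppose the mean is $\mathsf D\theta$, where $\mathsf D$ is any fixed design of rank $n'>r$, $\operatorname{rank}\theta\le r$, and the loss is $|\mathsf D(\hat\theta-\theta)|^2$. Projecting on the range of $\mathsf D$ gives the $n'\times m$ denoising problem. When that problem, transposed if necessary, satisfies (1), the minimax risk is exactly $\beta r(m+n'-r)v$.

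### 1.4. Organization of the paper

Section 2 links the two risks and outlines the argument. Section 3 proves Theorem 1B, and Section 4 proves Theorem 2. These suffice for complex matrices. Section 5 removes the remainder for real matrices and completes Theorems 1A and 1C. Proposition 3 is proved in the Appendix.

*Glossary.* Throughout, $a=n-r\ge b=m-r\ge1$. The oracle variance is $v_w=1/t_1$. Brackets $\langle\cdot\rangle$ denote the average over $P$ with the weights in (3), for fixed data. The letter $C$ denotes absolute constants.

## 2. Proof overview and interpretation

### 2.1. Connections between predictive and quadratic risk

For a proper prior, Theorem 1 of Brown, George and Xu (2008), integrated over the prior, gives the mixture representation
$$
B(\pi)=\frac12\int_{v_w}^{v_x}B_Q(\pi,v)\,\frac{dv}{v^2}. \tag{5}
$$
The weights in (3) correspond to twice the true noise variance, so the identity for Bayes rules does not apply to them. We use the following inequality in its place.

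**Lemma 4.** *For every $\theta$,*
$$
\rho(\theta,\hat p_*)\le\frac12\int_{v_w}^{v_x}q(\theta,\hat\theta_v;v)\,\frac{dv}{v^2}.
$$

*Proof.* Fix $x$, and let $V_t=t_0x+(t-t_0)\theta+\mathsf B_t-\mathsf B_{t_0}$. The drift in (4) is smooth, and it grows at most linearly because $|\hat\theta_v(w)|\le|w|$. Hence (4) has a unique nonexplosive solution, whose law on $[t_0,t_1]$ is equivalent to that of $V$. By Girsanov's theorem,
$$
\mathrm{KL}\big(\mathrm{Law}(V)\,\big\|\,\mathrm{Law}(\hat V)\big)=\frac12\int_{t_0}^{t_1}E\big|\hat\theta_{1/t}(V_t/t)-\theta\big|^2dt .
$$
Taking $v_y$ times the total increment maps the two path laws to $N(\theta,v_y)$ and $\hat p_*(\cdot|x)$. This cannot increase the divergence. Now average over $x=X$, so that $V_t/t\sim N(\theta,1/t)$, and substitute $v=1/t$. ∎

Since
$$
\frac12\int_{v_w}^{v_x}\frac{dv}{v^2}=\frac1{2v_y},\qquad \frac12\int_{v_w}^{v_x}\frac{dv}{v}=\frac12\log\Big(1+\frac{v_x}{v_y}\Big), \tag{6}
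$$
each predictive statement follows from the corresponding quadratic statement at all levels $v\in[v_w,v_x]$.

### 2.2. Lower bound heuristics

For sparse vectors, the hardest signals are the largest invisible ones, and their size depends on $v$. For a large real matrix, a singular value is invisible roughly when its square is below $\sqrt{mn}\,v$. Ignoring it costs less than the $(m+n)v$ needed to estimate a strong component. So the hardest matrices should be very large. Near such a matrix $\Theta_r$ is almost flat, at every noise level simultaneously.

### 2.3. Upper bound outline

Take $v=1$. Up to a constant, the risk of (3) is the expectation of the weighted average of the residual $|W-WP|^2$. We split the residual into its minimum over $P$ and the excess. For $\theta\in\Theta_r$, the minimum has mean at most $\beta ab$.

In suitable coordinates, the projections fill a convex body and the excess is exactly a quadratic form. Over $\mathbb C$, the measure $dP$ becomes Lebesgue measure. The weights are then a truncated Gaussian, and truncation only lowers the mean excess.

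Over $\mathbb R$, the density of $dP$ blows up at the boundary of the body, which creates an additional term. We show that whenever this term is large, the mean of the minimum falls below $ab$ by a larger amount.

## 3. Theorem 1B: Lower bound proof

We prove a slightly more general statement, which the Appendix also uses.

**Lemma 5.** *Let $1\le k\le r$, and let $\pi'$ be a prior with bounded support on the $(n-k)\times(m-k)$ matrices of rank at most $r-k$. There are priors $\pi_j$ on $\Theta_r$ such that, for every $v>0$,*
$$
B_Q(\pi_j,v)\to\beta k(m+n-k)v+B_Q(\pi',v).
$$

*Proof.* Use (2) with a $k\times k$ upper left block, and add an independent $\theta'\sim\pi'$ to the lower right block. The Schur complement is $\theta'$, so the rank is at most $r$.

Subtracting the known block $j^5I$ does not change the Bayes risk. What remains has norm $O(j)$ and lies within $O(j^{-3})$ of
$$
\tilde\theta=\begin{pmatrix}H_{11}&H_{12}\\H_{21}&\theta'\end{pmatrix}.
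$$
Here $n,m,v$ are fixed. In both problems we may restrict attention to estimates of norm $O(j)$. The two losses are then $O(j^2)$ and differ by $O(j^{-2})$, while the two sampling laws differ by $O(j^{-3})$ in total variation. So the Bayes risks differ by $O(j^{-1})$.

The Bayes risk for $\tilde\theta$ is a sum over its independent components. There are $\beta k(m+n-k)$ coordinates uniform on $[-j,j]$, and the Bayes risk of each tends to $v$. ∎

Take $k=r$ and $\theta'=0$ to get $B_Q(\pi_j,v)\to dv$. Since $B_Q(\pi_j,v)\le\beta mnv$, dominated convergence in (5), together with (6), proves Theorem 1B.

## 4. Theorem 2: Upper bound proof

By scaling, take $v=1$. Let $\lambda_1\ge\dots\ge\lambda_m$ be the eigenvalues of $W^*W$, and put
$$
U(P)=|W-WP|^2,\qquad U_*=\min_PU(P)=\sum_{j>r}\lambda_j,\qquad Q=\frac{U-U_*}4 .
$$

### 4.1. The risk identity

**Lemma 6.** *For every $\theta$,*
$$
q(\theta,\hat\theta_1;1)=d+\big(EU_*-\beta ab\big)+4\Big(E\langle Q\rangle-\frac{\beta rb}2\Big), \tag{7}
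$$
*and $EU_*\le\beta ab+\operatorname{dist}^2(\theta,\Theta_r)$.*

*Proof.* The identity is the computation of Leung and Barron (2006). Let $\mathcal V=\langle|WP-\hat\theta_1|^2\rangle$, so that $|W-\hat\theta_1|^2=\langle U\rangle-\mathcal V$. The map $W\mapsto WP$ has divergence $\beta nr$, and $\nabla_WU=2(W-WP)$. Differentiating (3) therefore gives $\operatorname{div}\hat\theta_1=\beta nr+\mathcal V/2$. The derivatives grow polynomially, so Stein's identity applies:
$$
q=E\big[|W-\hat\theta_1|^2+2\operatorname{div}\hat\theta_1\big]-\beta nm=E\langle U\rangle+\beta n(2r-m).
$$
This is (7), because $ab+2rb+n(2r-m)=r(m+n-r)$.

For the inequality, multiply on the right by a fixed unitary matrix so that $\theta=(\theta_1,\theta_2)$, where $\theta_1$ has $r$ columns and $|\theta_2|=\operatorname{dist}(\theta,\Theta_r)$. Then multiply on the left by a unitary matrix, depending only on the first $r$ columns of $W$, to bring $W$ to the form
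$$
\begin{pmatrix}A&G\\0&D\end{pmatrix},\qquad A:r\times r,\quad G:r\times b,\quad D:a\times b. \tag{8}
$$
These operations preserve the $\lambda_i$. Given the first $r$ columns of $W$, the pair $(G,D)$ is a rotation of $\theta_2$ plus standard Gaussian noise. Deleting $D$ leaves a matrix of rank at most $r$, so
$$
U_*\le|D|^2,\qquad\lambda_{r+1}\le\|D\|^2. \tag{9}
$$
Finally, $E|D|^2\le\beta ab+|\theta_2|^2$. ∎

### 4.2. Coordinates in which the excess is quadratic

Work in an eigenbasis of $W^*W$, and let $\Lambda_1$ and $\Lambda_2$ be the diagonal matrices of the top $r$ and bottom $b$ eigenvalues. For almost every $P$, the range of $P$ is the graph of a $b\times r$ matrix $K$. Set $M=K(I+K^*K)^{-1/2}$, which ranges over the ball $\mathcal B=\{\|M\|<1\}$.

The diagonal blocks of $P$ are $I-M^*M$ and $MM^*$. Indexing the rows of $M$ by $j>r$, we obtain
$$
4Q=\operatorname{tr}(\Lambda_1M^*M)-\operatorname{tr}(\Lambda_2MM^*)=\sum_{i\le r<j}(\lambda_i-\lambda_j)|M_{ji}|^2. \tag{10}
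$$

We use two classical facts (see Forrester, 2010, Chapter 3). First, under $dP$ the matrix $K$ has density proportional to $\det(I+K^*K)^{-\beta m/2}$. Second, Lebesgue measure on $b\times r$ matrices factors into uniform singular vectors and the measure
$$
\prod_{k<l}|x_k-x_l|^\beta\prod_kx_k^{\beta(|b-r|+1)/2-1}\,dx \tag{11}
$$
on the $\nu=\min(r,b)$ squared singular values.

The squared singular values $x_k$ of $K$ and $u_k$ of $M$ satisfy $x_k=u_k/(1-u_k)$. This substitution turns (11) into the same expression in $u$, multiplied by $\prod_k(1-u_k)^{-\beta(m-1)/2-1}$. The density of $K$ contributes $\prod_k(1-u_k)^{\beta m/2}$. Hence, under $\langle\cdot\rangle$, the matrix $M$ has density proportional to
$$
e^{-Q(M)}\det(I-M^*M)^{\beta/2-1}\qquad\text{on }\mathcal B. \tag{12}
$$
The disappearance of the determinant when $\beta=2$ is also familiar in symplectic geometry (Di Scala and Loi, 2008).

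**Lemma 7.** *If $\beta=2$, then $\langle Q\rangle\le rb$.*

*Proof.* The convex set $\mathcal B$ contains $0$ and has real dimension $2rb$. Therefore
$$
s^{rb}\int_{\mathcal B}e^{-sQ}\,dM=\int_{\sqrt s\,\mathcal B}e^{-Q}\,dM
$$
is nondecreasing in $s$. Take its logarithmic derivative at $s=1$. ∎

### 4.3. The boundary term for real matrices

**Lemma 8.** *If $\beta=1$, then for any real numbers $\lambda_1\ge\dots\ge\lambda_m$, the law defined by (10) and (12) satisfies*
$$
\langle Q\rangle\le\frac{rb}2+h_m\langle|M|^2\rangle .
$$

*Proof.* Write $M=\sum_{k\le\nu}\sqrt{u_k}\,\xi_k\zeta_k^T$ and condition on the singular vectors. It suffices to prove the conditional inequality. We have
$$
Q=\sum_ke_ku_k,\qquad 4e_k=\zeta_k^T\Lambda_1\zeta_k-\xi_k^T\Lambda_2\xi_k\ge0 .
$$
On $1>u_1>\dots>u_\nu>0$, the density of $u$ is proportional to $e^{-Q}\omega(u)$, where
$$
\omega(u)=\prod_{k<l}(u_k-u_l)\prod_ku_k^\alpha(1-u_k)^{-1/2},\qquad\alpha=\frac{m-1}2-\nu\ge-\frac12 .
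$$
Put $S=\langle\sum_ku_k\rangle$. We will bound $\langle\sum e_ku_k(1-u_k)\rangle$ and $\langle\sum e_ku_k^2\rangle$ separately.

Integration by parts gives the usual loop identity of random matrix theory:
$$
\Big\langle\sum_ke_k\chi(u_k)\Big\rangle=\Big\langle\sum_k\Big[\chi'(u_k)+\frac{\alpha\chi(u_k)}{u_k}+\frac{\chi(u_k)}{2(1-u_k)}\Big]+\sum_{k<l}\frac{\chi(u_k)-\chi(u_l)}{u_k-u_l}\Big\rangle. \tag{13}
$$
We apply it to two functions $\chi$. Both are $O(u)$ at $0$ and $O((1-u)^{3/4})$ at $1$, and $\omega$ vanishes when $u_k=u_l$. So there are no boundary terms.

*Step 1: an identity.* For $\chi(u)=u(1-u)$, (13) reads
$$
\Big\langle\sum_ke_ku_k(1-u_k)\Big\rangle=\frac{rb}2-\frac m2S. \tag{14}
$$

*Step 2: a logarithmic moment.* Take $\chi(u)=u^2(1-u)^{3/4}$. Since $\chi'(u)\le2u$, each divided difference is at most $u_k+u_l$. The left side of (13) is nonnegative, and hence
$$
0\le\frac{m+1}2S-\frac14\Big\langle\sum_ku_k^2(1-u_k)^{-1/4}\Big\rangle .
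$$
As $(1-u)^{-1/4}\le1+u(1-u)^{-1/4}$, it follows that
$$
\Big\langle\sum_ku_k(1-u_k)^{-1/4}\Big\rangle\le(2m+3)S .
$$
Now use $-\log(1-u)\le u+4u\log[(1-u)^{-1/4}]$, and apply Jensen's inequality with weights $u_k/S$. This gives
$$
\Big\langle-\sum_k\log(1-u_k)\Big\rangle\le\ell_mS. \tag{15}
$$

*Step 3: moving away from the boundary.* For $0<\eta\le1$, the coordinatewise map $Tu=u/(1+\eta u)$ sends the domain injectively into itself. Direct calculation shows that
$$
\mathcal J(u):=\frac{\omega(Tu)\prod_kT'(u_k)}{\omega(u)}=\prod_k(1+\eta u_k)^{-m/2}\Big(\frac{1-u_k}{1-u_k+\eta u_k}\Big)^{1/2}.
$$
The quantity $\langle e^{Q(u)-Q(Tu)}\mathcal J(u)\rangle$ is the probability of the image of $T$, so it is at most $1$. By Jensen's inequality, the bound $1-u+\eta u\le1$, and (15),
$$
\frac\eta{1+\eta}\Big\langle\sum_ke_ku_k^2\Big\rangle\le\langle Q(u)-Q(Tu)\rangle\le-\langle\log\mathcal J\rangle\le\frac{\eta m+\ell_m}2S .
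$$
Multiply by $(1+\eta)/\eta$ and add (14). The terms $mS/2$ cancel, leaving
$$
\langle Q\rangle\le\frac{rb}2+\frac12\Big(\eta m+\frac{\ell_m}\eta+\ell_m\Big)S .
$$
Choose $\eta=\min(1,\sqrt{\ell_m/m})$. ∎

*Proof of Theorem 2.* Combine Lemma 6 with Lemma 7 or Lemma 8, using $|M|^2\le\min(r,b)$. This proves the quadratic bound. Lemma 4 and (6) give the predictive bound. ∎

## 5. Theorem 1: Exact minimax risk

### 5.1. Removing the remainder for real matrices

Let $\mathbb F=\mathbb R$, $\theta\in\Theta_r$ and $v=1$. Put $\Delta=ab-EU_*\ge0$. By (7) and Lemma 8,
$$
q(\theta,\hat\theta_1;1)\le d-\Delta+4h_m\,E\langle|M|^2\rangle. \tag{16}
$$

**Lemma 9.** *For every $\theta\in\Theta_r$, we have $E\langle|M|^2\rangle\le C\Delta/\sqrt{ab}$.*

*Proof.* In (8), the matrices $A,G,D$ are now independent, and $G,D$ are standard Gaussian. For $t\ge0$, the extreme singular values of $D$ satisfy
$$
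P\big(\sigma_{\max}>\sqrt a+\sqrt b+t\big)\le e^{-t^2/2},\qquad P\big(\sigma_{\min}<\sqrt a-\sqrt b-t\big)\le e^{-t^2/2} \tag{17}
$$
(Davidson and Szarek, 2001, Theorem II.13). Define
$$
\tau=\sqrt{ab},\qquad J=(AA^T-aI)_++\tau I,\qquad\Omega=\tau J^{-1},\qquad w=\operatorname{tr}\Omega .
$$
Then $0\prec\Omega\preceq I$ and $b\le\tau\le a$. We compare both sides of the lemma with $E\min(b,w)$.

*Step 1: an upper bound for $E\langle|M|^2\rangle$.* Let $x_i$ be the $i$th column of $M$, and let $Q_i$ be its contribution to $Q$ in (10). Condition on the matrix $M'$ of the other columns, and put $\Sigma=I-M'M'^T$. Then
$$
\det(I-MM^T)=\det\Sigma\cdot(1-x_i^T\Sigma^{-1}x_i).
$$
So $z=\Sigma^{-1/2}x_i$ has density proportional to $e^{-Q_i}(1-|z|^2)^{-1/2}$ on the unit ball of $\mathbb R^b$, and $Q_i$ is a nonnegative quadratic form in $z$. After a rotation, this is the law in Lemma 8 with rank $1$ and with $b+1$ in place of $m$. Hence
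$$
(\lambda_i-\lambda_{r+1})\langle|x_i|^2\rangle\le4\langle Q_i\rangle\le2b+4h_{b+1}\le Cb .
$$

Let $\alpha_1\ge\dots\ge\alpha_r$ be the eigenvalues of $A^TA$. This matrix is a principal submatrix of $W^TW$, so $\alpha_i\le\lambda_i$. Using (9) and $|x_i|\le1$, we get
$$
\big[(\alpha_i-a)_++\tau\big]\langle|x_i|^2\rangle\le Cb+(\|D\|^2-a)_++\tau .
$$
By (17), the right side has conditional mean at most $C\tau$ given $A$. Divide by the bracket and sum over $i$. Since also $|M|^2\le b$,
$$
E\big[\langle|M|^2\rangle\,\big|\,A\big]\le C\min(b,w). \tag{18}
$$

*Step 2: a better rank-$r$ approximation.* Let $\mathcal G$ be the event that all singular values of $D$ lie within $\sqrt b+3$ of $\sqrt a$. On $\mathcal G$ we have $\|D\|\le5\sqrt a$, and the least eigenvalue $\mu$ of $D^TD$ is at least $a-8\tau$. Put
$$
\Gamma=AA^T+GG^T,\qquad H=8\Big(J+\frac a\tau GG^T\Big),\qquad N=\frac12DG^TH^{-1}.
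$$
On $\mathcal G$, we have $\Gamma-\mu I\preceq H$ and
$$
2\|N\|\le\|D\|\,\|G^TH^{-1/2}\|\,\|H^{-1/2}\|\le5\sqrt a\,\sqrt{\frac\tau{8a}}\,\frac1{\sqrt{8\tau}}<1 .
$$
We may therefore write the singular value decomposition of $N$ as
$$
N=\sum_{k\le r}\sin\varphi_k\cos\varphi_k\,\xi_k\zeta_k^T,\qquad0\le\varphi_k\le\pi/4 .
$$
Here the $\zeta_k$ form an orthonormal basis of $\mathbb R^r$, and $\xi_k$ lies in the range of $D$ whenever $\varphi_k>0$.

Let $\Pi$ project $\mathbb R^n$ onto the span of the $r$ orthonormal vectors $(\cos\varphi_k\,\zeta_k,\ \sin\varphi_k\,\xi_k)$. With $W$ in the form (8),
$$
\begin{aligned}
|\Pi W|^2&\ge\operatorname{tr}\Gamma+2\operatorname{tr}(NGD^T)-\sum_k\sin^2\varphi_k\,\zeta_k^T(\Gamma-\mu I)\zeta_k\\
&\ge\operatorname{tr}\Gamma+2\operatorname{tr}(NGD^T)-2\operatorname{tr}(NHN^T).
\end{aligned}
$$
The second line uses $\cos^2\varphi_k\ge1/2$. Now $U_*\le|W|^2-|\Pi W|^2$ and $|W|^2=\operatorname{tr}\Gamma+|D|^2$. Substituting the value of $N$, and using (9) off $\mathcal G$, we find
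$$
|D|^2-U_*\ge\tfrac12\operatorname{tr}(G^TH^{-1}G\,D^TD)\,1_{\mathcal G}. \tag{19}
$$

*Step 3: a lower bound for $\Delta$.* By (17), $P(\mathcal G^c)\le2e^{-9/2}$. Also $E|D|^4\le3(ab)^2$, so Cauchy–Schwarz gives $E[|D|^2;\mathcal G]\ge ab/2$. Rotation invariance then yields $E[D^TD;\mathcal G]\succeq(a/2)I$.

Let $\Xi=b^{-1}G^T\Omega G=(a/\tau)G^TJ^{-1}G$. By the Woodbury identity,
$$
G^TH^{-1}G=\frac\tau{8a}\,\Xi(I+\Xi)^{-1}.
$$
Taking expectations in (19), we obtain
$$
\Delta\ge\frac\tau{32}E\operatorname{tr}\big[\Xi(I+\Xi)^{-1}\big].
$$
Given $A$, the Gaussian moments are
$$
E[\operatorname{tr}\Xi\,|\,A]=w,\qquad E[\operatorname{tr}\Xi^2\,|\,A]=\frac{w^2+(b+1)\operatorname{tr}\Omega^2}b\le\frac{w^2}b+2w .
$$
Cauchy–Schwarz, applied over the eigenvalues of $\Xi$ and the law of $G$, gives
$$
E\big[\operatorname{tr}\Xi(I+\Xi)^{-1}\,\big|\,A\big]\ge\frac{w^2}{E[\operatorname{tr}\Xi(I+\Xi)\,|\,A]}\ge\frac w{3+w/b}\ge\frac{\min(b,w)}4 .
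$$
Thus $\Delta\ge(\tau/128)\,E\min(b,w)$. Together with (18), this proves the lemma. ∎

### 5.2. Completion of the proofs of Theorems 1A and 1C

Let $\theta\in\Theta_r$. In the real case, (16) and Lemma 9 give
$$
q(\theta,\hat\theta_1;1)\le d-\Delta\Big(1-\frac{Ch_m}{\sqrt{ab}}\Big).
$$
Since $h_m^2\le Cm\log m$ for $m\ge2$, the right side is at most $d$ under (1) when $C_0$ is large enough. In the complex case, Theorem 2 gives the same bound $d$.

The set $\Theta_r$ is a cone and $\hat\theta_v(w)=\sqrt v\,\hat\theta_1(w/\sqrt v)$. Hence $q(\theta,\hat\theta_v;v)\le dv$ on $\Theta_r$ for all $v$. By Lemma 4 and (6), $\rho(\theta,\hat p_*)\le\frac d2\log(1+v_x/v_y)$. Theorem 1B supplies the matching lower bounds. ∎

## 6. Discussion

*The remaining real cases.* We have not decided the real cases with $1<ab<C_0m\log m$. For these, Theorems 1B and 2 place $R_Q(v)/v$ between $d$ and $d'$. The constant $C_0$ produced by our proof is large, and we have not tried to reduce it. A formal second-order expansion at large singular values suggests that equality holds precisely when $(a+b-1)^2\ge3ab$, which would leave five exceptional pairs $(a,b)$. This is only a conjecture.

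*Unknown horizon and rank.* The diffusion (4) does not depend on $v_y$, and the proof of Lemma 4 bounds the divergence of whole paths. So under (1), after $N_0$ independent replicates, a single sequential rule attains the minimax cumulative risk $\frac d2\log(N/N_0)$ at every later horizon $N$. If the rank is unknown, averaging the densities $\hat p_*$ over $r$ increases each predictive bound by at most $\log m$.

## Appendix: Proof of Proposition 3

First take $n=m=2$ and $r=1$. The isometry
$$
\theta\mapsto(z_1,z_2)=\tfrac1{\sqrt2}\big(\theta_{11}+\theta_{22}+i(\theta_{21}-\theta_{12}),\ \ \theta_{11}-\theta_{22}+i(\theta_{12}+\theta_{21})\big)
$$
satisfies $2\det\theta=|z_1|^2-|z_2|^2$. It therefore identifies $\Theta_1$ with $\{|z_1|=|z_2|\}\subset\mathbb C^2$.

The constant in Hardy's inequality $4\int_0^\infty\psi'^2\ge\int_0^\infty\psi^2/x^2$ is sharp. So there is a smooth density $f=\psi^2$, compactly supported in $(0,\infty)$, whose Fisher information $I(f)=4\int\psi'^2$ satisfies
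$$
c_f:=\int x^{-2}f(x)\,dx-\tfrac12I(f)>0 .
$$
Let $\pi^L$ be the law of $(se^{i\phi_1},se^{i\phi_2})$, where $s/L\sim f$ and the phases are uniform, all independent.

Take $v=1$, write the observation as $(W_1,W_2)$, and let $R_k=|W_k|$. Given $s$ and $W$, the variable $z_k$ has mean $s\gamma(sR_k)W_k/R_k$ and variance $s^2[1-\gamma^2(sR_k)]$. Here $\gamma=I_1/I_0$ is the ratio of modified Bessel functions. Their standard expansions give
$$
(\kappa\gamma(\kappa))'=\kappa\,[1-\gamma^2(\kappa)]=1+O(\kappa^{-2}),\qquad\kappa\to\infty. \tag{20}
$$
Decomposing the posterior variance,
$$
B_Q(\pi^L,1)=\sum_{k=1}^2E\,s^2[1-\gamma^2(sR_k)]+\sum_{k=1}^2E\operatorname{Var}\big(s\gamma(sR_k)\,\big|\,W\big). \tag{21}
$$

For a small $c>0$, the event $\{R_1,R_2\ge cL\}$ fails with probability exponentially small in $L^2$. All the variances above are $O(L^2)$, so we may work on this event. There, (20) applies with error $O(L^{-4})$, uniformly over the convex hull of the support of $s$.

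By (20), the summands in the first sum of (21) are $(s/R_k)(1+O(L^{-4}))$. Taylor expansion shows that, given $s$, the mean of $s/R_k$ on our event is $1+1/(2s^2)+O(L^{-3})$. The first sum is therefore $2+Es^{-2}+O(L^{-3})$.

Again by (20), the map $s\mapsto s\gamma(sR_k)$ has derivative $1+O(L^{-4})$. The Fisher information about $s$ in $W$ is at most $2$, its value when the phases are known. The van Trees inequality (Gill and Levit, 1995) then gives
$$
E\operatorname{Var}(s|W)\ge\frac1{2+I(f)/L^2}.
$$
So the second sum in (21) is at least $1-I(f)/(2L^2)-O(L^{-3})$.

Adding the two sums and rescaling,
$$
B_Q(\pi^L,v)\ge3v+c_fv^2L^{-2}-O(L^{-3}),
$$
uniformly for $v$ in any compact subinterval of $(0,\infty)$. For a fixed large $L$, this exceeds $3v$ throughout the interval. Together with (5), this proves both claims for $r=1$.

For $n=m=r+1$ with $r\ge2$, apply Lemma 5 with $k=r-1$ and $\pi'=\pi^L$. Since $k(m+n-k)=d-3$, the limiting quadratic Bayes risk exceeds $dv$ throughout the interval. Dominated convergence in (5) gives the predictive claim. ∎
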